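\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb, esint, enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cpct}{\operatorname{Cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{\textbf{The random Neumann sieve: homogenization under stationarity alone and the exact rate for Poisson perforations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the Neumann sieve problem homogenizes almost surely, in the norm resolvent sense, for every stationary marked point process of holes. No condition is imposed on the intensity, on the moments of the radii or on the shapes of the holes. The effective coefficient is a quarter of the mean capacity density and may be infinite. For Poisson distributed discs in dimension $N\ge3$ we determine the mean square error, up to constant factors, for every law of the radii with finite moment of order $N-2$.
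\end{abstract}

\section{Introduction}

This article concerns the behavior as $\eps\to0$ of the solutions of
\begin{equation}\label{eq:sieve}
\begin{cases}
-\Delta u_\eps=f &\text{in } U^+\cup U^-\cup (T_\eps\cap U^0),\\
u_\eps=0 &\text{on }\partial U,\\
\partial_N u_\eps=0 &\text{on both sides of } U^0\setminus T_\eps .
\end{cases}
\end{equation}
Here $U\subset\R^N$ is bounded and open and $f\in L^2(U)$. The hyperplane $\Sigma=\{x_N=0\}$ divides $U$ into an upper part $U^+$, a lower part $U^-$ and a wall $U^0=U\cap\Sigma$. For $N\ge3$ the wall is pierced by the holes
\begin{equation}\label{eq:holes}
T_\eps=\bigcup_{(y,K)\in M,\ \eps y\in U^0}(\eps y+a_\eps K),\qquad a_\eps=\eps^{\frac{N-1}{N-2}},
\end{equation}
where $M$ is a stationary point process on $\Sigma$ whose marks $K$ are bounded open subsets of $\Sigma$.

The model goes back to S\'anchez-Palencia \cite{SP}. For periodic holes \cite{D,M,P}, the limit $u$ solves the Poisson equation in $U^\pm$ with the transmission condition
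\begin{equation}\label{eq:transmission}
\partial_Nu^+=\partial_Nu^-=\gamma\,(u^+-u^-)\quad\text{on }U^0,
\end{equation}
where $4\gamma$ is the capacity of the holes per unit area. Ba\c{s}tu\u{g} \cite[Theorem 3.1]{B1} proved almost sure weak convergence to the same limit for random discs, provided that $M$ has finite intensity and the radii have a finite moment of order $N-2$. His work adapts the treatment of clusters that Giunti, H\"ofer and Vel\'azquez \cite{GHV} developed for the Dirichlet problem. It has since been extended to thin domains \cite{B2}. Sato \cite{S} obtained norm resolvent convergence for Dirichlet holes of general shape, assuming finite intensity and a finite conditional $(N-2)$-moment for the radii of balls that contain the holes. Deangelis, Focardi and Zeppieri \cite{DFZ} treated fractional obstacle problems, again under a moment condition on the size of the obstacles.

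Our first result, Theorem~\ref{thm:main}, is that the sieve needs none of these conditions. For \emph{every} stationary $M$, the solution operators of \eqref{eq:sieve} converge in norm almost surely, with a coefficient $\gamma\in[0,\infty]$. If $\gamma=\infty$, the wall disappears in the limit. Thus integrability decides which limit occurs, but not whether there is one, and the quantity that matters is the capacity of the holes rather than their diameter. The theorem includes the planar case and arbitrary bounded open sets $U$.

Our second result, Theorem~\ref{thm:rate}, addresses the quantitative question that \cite{B1} names as its motivation. When $M$ is a Poisson process of discs, we bound $(\E\|u_\eps-u\|_{L^2}^2)^{1/2}$ from above and from below by the same explicit functional of the law of the radii. For light tails the error is of exact order
\begin{equation}\label{eq:best}
\eps\quad(N=3),\qquad \eps^{3/2}|\log\eps|^{1/2}\quad(N=4),\qquad \eps^{\frac{N-1}{N-2}}\quad(N\ge5),
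\end{equation}
and we identify the moment that is necessary and sufficient for this. We know of no earlier rate for the random sieve. For deterministic sieves with separated holes, operator estimates are due to Khrabustovskyi \cite{K}. For random Dirichlet holes, Giunti \cite{G} proved algebraic upper bounds under a moment of order greater than $N-2$. Gaussian fluctuations for that problem in three dimensions were obtained in \cite{FOT,HJ}. H\"ofer and Jansen \cite{HJ} also observe that the size of the holes limits the $L^2$ rate in higher dimensions, and that dimension four is critical.

The proof of the first theorem is variational. As in \cite{DFZ}, we select small and well separated holes by means of a fixed truncation parameter, and we treat them by the classical cell argument of \cite{CM}. The other holes are discarded in the lower bound. In the upper bound they are handled by taking the maximum of their capacitary potentials. This maximum need not stay away from the selected holes, and so diameters play no role.

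The second theorem uses no decomposition into clusters. Following a scheme familiar from \cite{GO}, we estimate the mean and the variance separately. The mean is enclosed between two variational bounds. One uses a sum of single-hole fields, in the spirit of the bounds for trapping constants in \cite{RT}. The other uses a normalized product over all holes, that is, an exponential vector of the Poisson process, whose expected Dirichlet energy can be computed exactly. The variance is controlled from both sides by the effect of adding one hole.

Section~\ref{sec:prelim} recalls the facts on capacity and point processes that we use. In Section~\ref{sec:results} we state the two theorems and deduce them from three propositions. These are proved in Sections~\ref{sec:local}, \ref{sec:mean} and~\ref{sec:variance}. The appendix contains some elementary properties of the energy space.

\section{Preliminaries}\label{sec:prelim}

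We identify $\Sigma$ with $\R^{N-1}$, write $x=(x',x_N)$, and put $A^0=A\cap\Sigma$ for $A\subset\R^N$. Statements about functions on subsets of $\Sigma$ refer to traces and hold almost everywhere.

\subsection{Marks and their capacity}

For $N\ge3$ a \emph{mark} is a nonempty, bounded, relatively open set $K\subset\Sigma$. We put
\[
\rho(K)=\sup_{z\in K}|z|,\qquad
\cpct(K)=\min\Big\{\int_{\R^N}|\nabla h|^2 : h\in L^{\frac{2N}{N-2}}(\R^N),\ h=1\text{ on }K\Big\}.
\]
The minimizer $h_K$ is even in $x_N$ and satisfies
\begin{equation}\label{eq:potential}
0\le h_K(x)\le\min\{1,\rho(K)/|x|\}^{N-2},\qquad -\Delta h_K=\cpct(K)\,\mu_K,
\end{equation}
where $\mu_K$ is a probability measure on $\overline K$. Moreover, $\int\nabla h_K\cdot\nabla w=0$ for every finite energy function $w$ that vanishes on $K$. We have $\cpct(aK)=a^{N-2}\cpct(K)$ and $\cpct(K)\le C\rho(K)^{N-2}$. The \emph{weight} of the mark is $\kappa=\cpct(K)$.

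The space of marks carries the $\sigma$-algebra generated by the sets $\{K:K\supset F\}$ with $F$ compact. The measurability of the quantities below follows by exhausting each mark with finite unions of rational cubes.

For $N=2$ a mark is a number $\rho>0$ and its weight is $\kappa=2\pi\rho$. In this case the hole $\eps y+a_\eps K$ in \eqref{eq:holes} is replaced by the interval $\eps y+e^{-1/(\eps\rho)}(-1,1)$.

\subsection{Stationary marked point processes}

A marked point process $M$ is a random set of pairs $(y,K)$ whose centers $y\in\Sigma$ are distinct and form a locally finite set. It is \emph{stationary} if its law is invariant under translations of the centers. Let $\mathcal I$ be the $\sigma$-algebra of translation invariant events of $M$, and let $Q=[0,1)^{N-1}$.

We use the spatial ergodic theorem \cite{NZ}, \cite[Section 12.2]{DVJ} in the following form. The passage from convex averaging sets to arbitrary boxes, and hence to continuous test functions, is carried out in \cite[Section 7.1]{B1}.

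\begin{theorem}\label{thm:ergodic}
Let $M$ be stationary. Attach to its points measurable weights $X_y=X(y,M)\ge0$ that are unchanged when $y$ and $M$ are translated together. If $\E\sum_{y\in Q}X_y<\infty$, then almost surely
\[
\eps^{N-1}\sum_yX_y\,\varphi(\eps y)\longrightarrow\E\Big[\sum_{y\in Q}X_y\,\Big|\,\mathcal I\Big]\int_\Sigma\varphi\qquad\text{for all }\varphi\in C_c(\Sigma).
\]
\end{theorem}

\subsection{Poisson processes}

Let $\eta$ be a Poisson process with $\sigma$-finite intensity measure $m$. We need three facts from \cite[Chapters 3, 4 and 18]{LP}. First, if $0\le h\le1$, then
\begin{equation}\label{eq:pgf}
\E\prod_{z\in\eta}(1-h(z))=\exp\Big(-\int h\,dm\Big).
\end{equation}
Second, Mecke's formula states that for nonnegative or integrable $g$,
\[
\E\sum_{z_1,\dots,z_n\in\eta\text{ distinct}}g(z_1,\dots,z_n,\eta)=\int\E\,g(z_1,\dots,z_n,\eta\cup\{z_1,\dots,z_n\})\,dm^{\otimes n}.
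\]
Third, let $F(\eta)$ be square integrable with values in a separable Hilbert space, and put $D_zF=F(\eta\cup\{z\})-F(\eta)$. Then
\begin{equation}\label{eq:poincare}
\int\|\E D_zF\|^2\,dm(z)\le\E\|F-\E F\|^2\le\int\E\|D_zF\|^2\,dm(z).
\end{equation}
These two inequalities are the first term of the Fock space expansion and the Poincar\'e inequality, applied to each coordinate of $F$.

\section{Statement of the main results}\label{sec:results}

\subsection{Notation}

Let $\mathcal D$ be the set of functions that equal some $\varphi^+\in C_c^\infty(U)$ on $\{x_N>0\}$ and some $\varphi^-\in C_c^\infty(U)$ on $\{x_N<0\}$. Let $H$ be the closure of $\mathcal D$ in $H^1(\R^N\setminus\Sigma)$, with
\[
\langle v,w\rangle=\int_{\R^N\setminus\Sigma}\nabla v\cdot\nabla w,\qquad\|v\|^2=\langle v,v\rangle.
\]
The scalar product and the norm of $L^2(U)$ are written $(\cdot,\cdot)$ and $\|\cdot\|_2$. The jump $[v]=v^+-v^-$ of the two traces of $v\in H$ vanishes outside $U^0$. The properties of $H$ that we use are collected in Lemma~\ref{lm:H}.

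The weak solution of \eqref{eq:sieve} is the minimizer $u_\eps=G_\eps f$ of $\|v\|^2-2(f,v)$ over
\[
V_\eps=\{v\in H:[v]=0\text{ on }T_\eps\}.
\]
For $\gamma\in[0,\infty]$ we let $G^\gamma f$ be the minimizer of $\mathcal E_\gamma(v)-2(f,v)$ over $H$, where
\[
\mathcal E_\gamma(v)=\|v\|^2+\gamma\int_\Sigma[v]^2,\qquad\infty\cdot0=0.
\]
For finite $\gamma$ this is the weak form of \eqref{eq:transmission}. By Lemma~\ref{lm:H}, $G^\infty f$ solves the Dirichlet problem in $U$. We have $\|G_\eps f\|+\|G^\gamma f\|\le C\|f\|_2$ with $C$ depending only on $U$.

For the error estimates only, we assume that $\Sigma$ meets $U$ transversally in the following sense:
\begin{equation}\tag{E}\label{eq:E}
\text{for each }v\in H\text{ and each sign, some function in }H_0^1(U)\text{ equals }v\text{ on }U^\pm.
\end{equation}
By the open mapping theorem, this function can be chosen with norm at most $C\|v\|$. Property \eqref{eq:E} holds whenever $U$ is symmetric about $\Sigma$. It is also the consequence of transversality used in the proof of \cite[Theorem 3.1]{B1}, and in that setting our weak formulation agrees with the one given there.

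We fix a radial function $\zeta\in C_c^\infty(B(0,2);[0,1])$ with $\zeta=1$ on $B(0,1)$, and set $\zeta_{x,r}=\zeta((\cdot-x)/r)$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants that do not depend on $\eps$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $N\ge2$, let $U\subset\R^N$ be bounded and open, and let $M$ be any stationary marked point process. Put
\[
\gamma=\frac14\,\E\Big[\sum_{(y,K)\in M,\ y\in Q}\kappa\,\Big|\,\mathcal I\Big]\in[0,\infty].
\]
Then, almost surely, $G_\eps f\rightharpoonup G^\gamma f$ in $H$ for all $f\in L^2(U)$, and
\[
\lim_{\eps\to0}\|G_\eps-G^\gamma\|_{L^2(U)\to L^2(U)}=0.
\]
In particular, each Dirichlet--Neumann eigenvalue of the sieve converges to the corresponding eigenvalue of the limit problem.
\end{theorem}

\begin{remark}
For discs $K=B(0,\rho)^0$ we have $\kappa=\rho^{N-2}\cpct(B(0,1)^0)$, so the theorem contains \cite[Theorem 3.1]{B1}. It also covers three kinds of processes excluded there.
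\begin{enumerate}[label=(\roman*)]
\item Poisson discs with $\E\rho^{N-2}=\infty$. Here $\gamma=\infty$.
\item Processes with infinite intensity and finite $\gamma$, such as Poisson clusters of total capacity one in which the number of discs has infinite mean.
\item Holes with finite mean capacity but $\E\rho(K)^{N-2}=\infty$, such as pairs of unit discs at a heavy-tailed distance from each other. Here $\gamma$ is finite, although the analogue of the moment condition of \cite{S} fails.
\end{enumerate}
\end{remark}

Now let $N\ge3$, and let $M$ be a Poisson process with intensity $dy\otimes\lambda$, where $\lambda$ is a nonzero finite measure on the marks with
\begin{equation}\label{eq:moment}
\int\rho^{N-2}\,d\lambda<\infty.
\end{equation}
Then $\gamma=\frac14\int\cpct(K)\,d\lambda$ lies in $(0,\infty)$. For $0<r\le1$ define
\[
\theta(r)=\begin{cases}r,&N=3,\\ r^2\log(e/r),&N=4,\\ r^2,&N\ge5,\end{cases}
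\qquad\Phi(r)=r^{N-2}\theta(r),
\]
and set
\[
\delta_\eps=\Big(\eps^{1-N}\int\Phi(\min\{a_\eps\rho,1\})\,d\lambda\Big)^{1/2},\qquad
\tau_\eps=\int_{\{a_\eps\rho>1\}}\rho^{N-2}\,d\lambda.
\]
Since $\eps^{1-N}=a_\eps^{2-N}$, both quantities tend to zero by dominated convergence.

\begin{theorem}\label{thm:rate}
Assume \eqref{eq:E} and \eqref{eq:moment}. Let $f\in L^2(U)$, $u_\eps=G_\eps f$ and $u=G^\gamma f$.
\begin{enumerate}[label=(\roman*)]
\item There is $C=C(U,\lambda)$ such that, for all $\eps\in(0,1]$,
\[
\big(\E\|u_\eps-u\|_2^2\big)^{1/2}\le C(\delta_\eps+\tau_\eps)\|f\|_2.
\]
\item Suppose that $[u]\not\equiv0$ and that, for some $c_0\in(0,1]$,
\begin{equation}\label{eq:fat}
B(0,c_0\rho(K))^0\subset K\quad\text{for $\lambda$-a.e. }K,
\end{equation}
as is the case for discs. Then there is $c=c(U,\lambda,f)>0$ such that, for all small $\eps$,
\[
\big(\E\|u_\eps-u\|_2^2\big)^{1/2}\ge c(\delta_\eps+\tau_\eps).
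\]
\end{enumerate}
\end{theorem}

The condition on $u$ in (ii) is necessary: if $[u]\equiv0$, then $u_\eps=u$ for all $\eps$.

\begin{corollary}
Assume the hypotheses of Theorem~\ref{thm:rate}(ii). Put $p=2$ if $N=3$ and $p=N$ if $N\ge4$.
\begin{enumerate}[label=(\roman*)]
\item The root mean square error is bounded below by a multiple of \eqref{eq:best}. It has exactly this order if and only if $\int\rho^p\,d\lambda<\infty$.
\item If $\lambda(\rho>t)\asymp t^{-(N-2+b)}$ for large $t$, where $0<b<p-N+2$, then it has exact order $a_\eps^{b/2}$.
\item Under \eqref{eq:moment} alone it can tend to zero arbitrarily slowly.
\end{enumerate}
\end{corollary}

\begin{proof}
The rate \eqref{eq:best} equals $\theta(a_\eps)^{1/2}$, and $\Phi(\min\{a\rho,1\})/\Phi(a)\to\rho^p$ as $a\to0$. Fatou's lemma gives $\liminf\delta_\eps^2/\theta(a_\eps)\ge\int\rho^p\,d\lambda$. The same quotient is at most $C(1+\rho^p)$. Hence $\delta_\eps^2\lesssim\theta(a_\eps)$ when the $p$-th moment is finite, and in that case also $\tau_\eps\lesssim a_\eps$. This proves (i). In (ii), integration gives $\delta_\eps^2\asymp\tau_\eps\asymp a_\eps^b$. Finally, the tail $\tau_\eps$ of a convergent integral can decay arbitrarily slowly.
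\end{proof}

We make no claim of a rate for processes other than Poisson, or for $N=2$. The first theorem rests on the following energy bounds.

\begin{proposition}\label{pr:energy}
In the setting of Theorem~\ref{thm:main}, the following statements hold almost surely.
\begin{enumerate}[label=(\roman*)]
\item If $v_\eps\in V_\eps$ and $v_\eps\rightharpoonup v$ in $H$ along some sequence $\eps\to0$, then $\liminf\|v_\eps\|^2\ge\mathcal E_\gamma(v)$ along that sequence.
\item If $\gamma<\infty$, $v\in\mathcal D$ and $t>0$, then there are $v_\eps\in V_\eps$ such that
\[
\limsup_{\eps\to0}\|v_\eps-v\|_2\le t,\qquad\limsup_{\eps\to0}\|v_\eps\|^2\le\mathcal E_\gamma(v)+t.
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a realization for which Proposition~\ref{pr:energy} holds. Let $f_\eps\rightharpoonup f$ in $L^2(U)$ along a sequence $\eps\to0$. A subsequence of $G_\eps f_\eps$ converges weakly in $H$ and strongly in $L^2(U)$ to some $\bar u$. By part (i) of the proposition,
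\[
\mathcal E_\gamma(\bar u)-2(f,\bar u)\le\liminf_{\eps\to0}\ \min_{v\in V_\eps}\big(\|v\|^2-2(f_\eps,v)\big).
\]
If $\gamma<\infty$, part (ii) bounds the right-hand side by $\mathcal E_\gamma(v)-2(f,v)$ for every $v\in\mathcal D$, and by density for every $v\in H$. If $\gamma=\infty$, the same bound holds because every $v$ with $[v]=0$ belongs to $V_\eps$. Thus $\bar u=G^\gamma f$, and the whole sequence converges.

Taking $f_\eps=f$ gives the first assertion. Since $G^\gamma$ is compact, we have also shown that $(G_\eps-G^\gamma)f_\eps\to0$ in $L^2(U)$ for every weakly convergent sequence $f_\eps$. This implies convergence in operator norm. The eigenvalues converge by the min-max principle.
\end{proof}

For the second theorem, put $\gamma_\eps=\frac14\int_{\{a_\eps\rho\le1\}}\cpct(K)\,d\lambda$ and
\[
\beta_\eps=\eps^{1-N}\int s^{N-1}L(s)\,d\lambda,\qquad s=\min\{a_\eps\rho,1\},
\]
where $L(s)=\log(e/s)$ if $N=3$ and $L(s)=1$ otherwise. Since $s^NL(s)^2\lesssim\Phi(s)$, the Cauchy--Schwarz inequality and \eqref{eq:moment} give $\beta_\eps\lesssim\delta_\eps\lesssim1$.

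\begin{proposition}\label{pr:mean}
Under \eqref{eq:E} and \eqref{eq:moment}, $\|\E G_\eps-G^{\gamma_\eps}\|_{L^2(U)\to L^2(U)}\lesssim\beta_\eps$.
\end{proposition}

\begin{proposition}\label{pr:variance}
Under \eqref{eq:moment}, $\E\|u_\eps-\E u_\eps\|_2^2\lesssim\delta_\eps^2\|f\|_2^2$. If in addition \eqref{eq:fat} holds and $[u]\not\equiv0$, then $\E\|u_\eps-\E u_\eps\|_2^2\ge c\,\delta_\eps^2$ for small $\eps$, with $c=c(U,\lambda,f)>0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We have
\begin{equation}\label{eq:split}
\E\|u_\eps-u\|_2^2=\E\|u_\eps-\E u_\eps\|_2^2+\|\E u_\eps-u\|_2^2.
\end{equation}
Let $\hat u=G^{\gamma_\eps}f$. Subtracting the weak equations for $\hat u$ and $u$ gives
\[
\|\hat u-u\|\lesssim(\gamma-\gamma_\eps)\|f\|_2,\qquad(f,\hat u-u)=(\gamma-\gamma_\eps)\int_\Sigma[\hat u][u].
\]
As $\gamma-\gamma_\eps\lesssim\tau_\eps$, part (i) follows from Propositions~\ref{pr:mean} and~\ref{pr:variance}.

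Under \eqref{eq:fat} we also have $\gamma-\gamma_\eps\gtrsim\tau_\eps$, while $\int[\hat u][u]\to\int[u]^2>0$. Hence $\|\hat u-u\|_2\gtrsim\tau_\eps$ for small $\eps$. The right-hand side of \eqref{eq:split} is therefore at least $c\delta_\eps^2+(c\tau_\eps-C\delta_\eps)_+^2$, which proves (ii).
\end{proof}

\section{Analysis close to the perforations}\label{sec:local}

This section proves Proposition~\ref{pr:energy}. For $k\in\mathbb N$, let $M_k$ consist of those points of $M$ with $\rho\le k$ whose center lies at distance at least $2/k$ from all other centers. Define $\gamma_k$ in the same way as $\gamma$, but summing only over $M_k$. Each $\gamma_k$ is bounded. Since $M_k$ increases to $M$, we have $\gamma_k\uparrow\gamma$ almost surely.

Apply Theorem~\ref{thm:ergodic} to the weights $\kappa\mathbf 1_{M_k}$ and $\kappa\mathbf 1_{M\setminus M_k}\mathbf 1_{\{\gamma\le n\}}$ for $k,n\in\mathbb N$. These weights are integrable because $\{\gamma\le n\}\in\mathcal I$. Almost surely, for all $k$ and all $\varphi\in C_c(\Sigma)$, we obtain
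\begin{gather}
\eps^{N-1}\sum_{M_k}\kappa\,\varphi(\eps y)\to4\gamma_k\int_\Sigma\varphi,\label{eq:good}\\
\limsup_{\eps\to0}\ \eps^{N-1}\sum_{M\setminus M_k,\ \eps y\in U^0}\kappa\le C(U)(\gamma-\gamma_k)\qquad\text{if }\gamma<\infty.\label{eq:bad}
\end{gather}
We fix such a realization.

\subsection{The cell problem}

Fix $k$. Denote by $K_i$ the holes of $T_\eps$ that come from $M_k$, by $x_i$ their centers and by $\kappa_i$ their weights. The balls $B_i=B(x_i,\eps/k)$ are disjoint, and $K_i\subset B(x_i,r_\eps)$ with $r_\eps/\eps\to0$. Let $w_i\in H_0^1(B_i)$ minimize the Dirichlet energy subject to $w_i=1$ on $K_i$, and let $c_i$ be the minimum. Then, uniformly in $i$,
\begin{equation}\label{eq:ci}
c_i=(1+o(1))\,\eps^{N-1}\kappa_i.
\end{equation}
For $N\ge3$ the lower bound is clear. The upper bound follows from \eqref{eq:potential} by testing with $(h-t)_+/(1-t)$, where $h$ is the potential of $K_i$ in $\R^N$ and $t=(kr_\eps/\eps)^{N-2}$. For $N=2$, a segment of half-length $r$ has capacity $2\pi/(\log(R/r)+O(1))$ in the concentric disc of radius $R\ge2r$. This gives \eqref{eq:ci} because $\rho\le k$.

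\begin{lemma}\label{lm:cell}
For small $\eps$ and $v\in V_\eps$ there are numbers $t_i$ such that
\[
c_it_i^2\le4\int_{B_i}|\nabla v|^2,\qquad\sum_ic_i\Big|t_i-\fint_{B_i^0}[v]\Big|^2\le C(k)\,\eps\|v\|^2.
\]
\end{lemma}

\begin{proof}
Define
\begin{equation}\label{eq:j}
j_v(x)=v(x',|x_N|)-v(x',-|x_N|).
\end{equation}
This function lies in $H^1(\R^N)$ and has trace $[v]$. It satisfies $\int_B|\nabla j_v|^2\le4\int_B|\nabla v|^2$ for every ball $B$ centered on $\Sigma$.

The function $w_i$ is the Green potential in $B_i$ of a positive measure of mass $c_i$ carried by $\overline{K_i}$. By the Poisson kernel formula, $g_i=-c_i^{-1}\partial_nw_i$ is a probability density on $\partial B_i$ bounded by $C(\eps/k)^{1-N}$. Put $t_i=\int_{\partial B_i}j_vg_i$. Since $j_v$ vanishes on $K_i$, the minimality of $w_i$ and integration by parts give
\[
\int_{B_i}\nabla w_i\cdot\nabla j_v=-c_it_i.
\]
The first claim follows from the Cauchy--Schwarz inequality. The scaled trace and Poincar\'e inequalities give
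\[
\Big|t_i-\fint_{B_i^0}[v]\Big|^2\le C(\eps/k)^{2-N}\int_{B_i}|\nabla j_v|^2.
\]
Since $c_i\le C(k)\eps^{N-1}$, the second claim follows.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:energy}}

\begin{proof}[Proof of (i)]
Let $\varphi\in C_c(U^0)$. By \eqref{eq:good} and \eqref{eq:ci}, the functions
\[
p_\eps=\sum_ic_i\,\varphi(x_i)\frac{\mathbf 1_{B_i^0}}{|B_i^0|}
\]
are uniformly bounded and converge weakly to $4\gamma_k\varphi$ in $L^2(\Sigma)$. Moreover, $[v_\eps]\to[v]$ strongly in $L^2(\Sigma)$. From Lemma~\ref{lm:cell} and $t_i^2\ge2t_i\varphi(x_i)-\varphi(x_i)^2$ we get
\[
4\sum_i\int_{B_i}|\nabla v_\eps|^2\ge2\int_\Sigma[v_\eps]p_\eps-\sum_ic_i\varphi(x_i)^2-o(1)\longrightarrow4\gamma_k\int_\Sigma(2[v]\varphi-\varphi^2).
\]
For each $t>0$ the balls $B_i$ eventually lie in $\{|x_N|<t\}$. Weak lower semicontinuity outside this slab yields
\[
\liminf\|v_\eps\|^2\ge\int_{\{|x_N|>t\}}|\nabla v|^2+\gamma_k\int_\Sigma(2[v]\varphi-\varphi^2).
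\]
Let $t\to0$, then $\varphi\to[v]$ in $L^2(U^0)$, and finally $k\to\infty$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $w^g=\sum_iw_i$. This function is bounded in $H^1$, takes values in $[0,1]$ and is supported in $\{|x_N|\le\eps\}$. Hence $\|w^g\|_{L^2(U)}+\|\nabla w^g\|_{L^1(U)}\to0$.

Each of the finitely many remaining holes has a potential with values in $[0,1]$ that equals one on the hole and has squared $H^1(U)$ norm at most $C\eps^{N-1}\kappa$. For $N\ge3$ we take its capacitary potential in $\R^N$ and use Sobolev's inequality. For $N=2$, if the hole has center $x$ and half-length $r=e^{-1/(\eps\rho)}$, we take
\[
\min\Big\{1,\frac{\log_+(2/|\cdot-x|)}{\log(2/r)}\Big\}.
\]
Let $w^b$ be the maximum of these potentials, or zero if there are none. The squared $H^1$ norm of a maximum is at most the sum of the squared norms. Therefore \eqref{eq:bad} gives
\[
\limsup_{\eps\to0}\|w^b\|_{H^1(U)}^2\le C(\gamma-\gamma_k).
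\]

Let $v\in\mathcal D$ be given by $\varphi^\pm$, and put
\[
\psi=\tfrac12\sgn(x_N)(\varphi^+-\varphi^-),\qquad w=\max\{w^g,w^b\},\qquad v_\eps=v-\psi w.
\]
Then $[v_\eps]=(1-w)[v]$, so $v_\eps\in V_\eps$. Moreover, $|\nabla w|^2\le|\nabla w^g|^2+|\nabla w^b|^2$. Since $v$, $\psi$ and their gradients are bounded,
\[
\limsup_{\eps\to0}\Big(\|\psi w\|_2+|\langle v,\psi w\rangle|\Big)\le C(v)(\gamma-\gamma_k)^{1/2}.
\]
The function $\psi^2$ is continuous and equals $[v]^2/4$ on $\Sigma$. Thus \eqref{eq:good} and \eqref{eq:ci} give $\int\psi^2|\nabla w^g|^2\to\gamma_k\int_\Sigma[v]^2$, and so
\[
\limsup_{\eps\to0}\|\psi w\|\le\Big(\gamma\int_\Sigma[v]^2\Big)^{1/2}+C(v)(\gamma-\gamma_k)^{1/2}.
\]
It remains to expand $\|v-\psi w\|^2$ and to choose $k$ large.
\end{proof}

\section{The mean of the solutions}\label{sec:mean}

From now on we work in the setting of Theorem~\ref{thm:rate}. The rescaled pairs $(\eps y,a_\eps K)$ form a Poisson process $\eta$ with intensity $dx\otimes\nu$, where $\nu$ is the image of $\eps^{1-N}\lambda$ under $K\mapsto a_\eps K$. We now write $(x,K)$ for a point of $\eta$ and $r=\rho(K)$ for its radius. In this notation,
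\[
\int r^{N-2}\,d\nu\lesssim1,\qquad\int_{\{r\le1\}}\cpct(K)\,d\nu=4\gamma_\eps,\qquad\delta_\eps^2=\int\Phi(\min\{r,1\})\,d\nu.
\]

Let $\eta'$ be the part of $\eta$ with $r\le1$, and let $m$ be its intensity. Let $V_\eps'$ and $G_\eps'$ be defined using only the holes of $\eta'$ centered in $U^0$. Then $G_\eps=G_\eps'$ outside an event of probability at most $|U^0|\,\nu(r>1)\lesssim\beta_\eps$.

The operators $\E G_\eps'$ and $G^{\gamma_\eps}$ are self-adjoint. Proposition~\ref{pr:mean} therefore follows from
\begin{equation}\label{eq:form}
|\E(f,u_\eps')-(f,\hat u)|\lesssim\beta_\eps\|f\|_2^2,\qquad u_\eps'=G_\eps'f,\quad\hat u=G^{\gamma_\eps}f.
\end{equation}
We prove the two halves of \eqref{eq:form} separately. Recall that $(f,\hat u)=\|\hat u\|^2+\gamma_\eps\int[\hat u]^2$.

\subsection{A random flux}

\begin{lemma}\label{lm:upper}
$\E(f,u_\eps')\le(f,\hat u)+C\beta_\eps\|f\|_2^2$.
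\end{lemma}

\begin{proof}
With $j_v$ as in \eqref{eq:j}, define a functional on $H$ by
\[
\Lambda_{x,K}(v)=\int\nabla h_K(\cdot-x)\cdot\nabla j_v.
\]
Its dual norm satisfies $\|\Lambda_{x,K}\|_*^2\le4\cpct(K)$, and $\Lambda_{x,K}(v)=0$ if $[v]=0$ on $x+K$. By \eqref{eq:potential} and the density of $\mathcal D$, for each $v\in H$ we have
\[
\Lambda_{x,K}(v)=\cpct(K)\int[v](x+z)\,d\mu_K(z)\quad\text{for a.e. }x.
\]
Choose a representative of $[\hat u]$ that vanishes outside $U^0$, and set
\[
\Lambda=\frac14\sum_{(x,K)\in\eta'}[\hat u](x)\,\Lambda_{x,K}.
\]
This functional vanishes on $V_\eps'$. Hence $\|u_\eps'\|^2=(f,u_\eps')=(f-\Lambda)(u_\eps')$, and so $(f,u_\eps')\le\|f-\Lambda\|_*^2$. Mecke's formula gives
\[
\E\|f-\Lambda\|_*^2=\|f-\E\Lambda\|_*^2+\frac1{16}\int[\hat u](x)^2\|\Lambda_{x,K}\|_*^2\,dm\le\|f-\E\Lambda\|_*^2+\gamma_\eps\int_\Sigma[\hat u]^2.
\]
By \eqref{eq:shift} and $\int_{\{r\le1\}}r\cpct(K)\,d\nu\lesssim\beta_\eps$,
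\[
\Big|\E\Lambda(v)-\gamma_\eps\int_\Sigma[\hat u][v]\Big|\lesssim\beta_\eps\|\hat u\|\|v\|.
\]
The equation for $\hat u$ reads $(f,v)-\gamma_\eps\int[\hat u][v]=\langle\hat u,v\rangle$. Therefore $\|f-\E\Lambda\|_*\le(1+C\beta_\eps)\|\hat u\|$, and the lemma follows.
\end{proof}

\subsection{A random oscillating test function}

For $z=(x,K)$ with $r\le1$, put $h_z(y)=(\zeta h_K)(y-x)$. The three functions
\[
\ell=\int h_z\,dm(z),\qquad\sigma=\int h_z^2\,dm(z),\qquad q=\int|\nabla h_z|^2\,dm(z)
\]
depend only on $y_N$, because $m$ is invariant under translations along $\Sigma$. They have compact support, and $\ell,\sigma\in H^1(\R)$. By \eqref{eq:potential},
\[
\int_{\R^{N-1}}(\zeta h_K)^2(y',t)\,dy'\lesssim r^{N-1}L(r)\quad\text{for all }t.
\]
Since $\zeta^2h_K=1$ on $K$, we also have
\[
\int|\nabla(\zeta h_K)|^2=\cpct(K)+\int h_K^2|\nabla\zeta|^2\le\cpct(K)+Cr^{N-1}.
\]
Consequently,
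\begin{equation}\label{eq:sigma}
\sup\sigma\lesssim\beta_\eps,\qquad\int_\R q\le4\gamma_\eps+C\beta_\eps.
\end{equation}
Our test function is the locally finite product
\[
W=e^{\ell}\prod_{z\in\eta'}(1-h_z).
\]
It is bounded, belongs to $H^1_{\mathrm{loc}}(\R^N)$, and vanishes on every hole of $\eta'$.

\begin{lemma}\label{lm:W}
At almost every point of $\R^N$ we have $\E W=1$, $\E\nabla W=0$ and
\[
\E W^2=e^\sigma,\qquad\E[W\nabla W]=\tfrac12\nabla e^\sigma,\qquad\E|\nabla W|^2=e^\sigma\big(q+\tfrac14|\nabla\sigma|^2\big)\le e^\sigma(1+\sigma)q.
\]
\end{lemma}

\begin{proof}
The formulas for $\E W$ and $\E W^2$ are instances of \eqref{eq:pgf}. Let $W_z$ denote $W$ with the factor $1-h_z$ omitted, so that $\nabla W=W\nabla\ell-\sum_zW_z\nabla h_z$. Put
\[
n=\int(1-h_z)\nabla h_z\,dm=\nabla\ell-\tfrac12\nabla\sigma.
\]
Mecke's formula for one and two points gives $\E\nabla W=0$ and
\[
\E[W\nabla W]=e^\sigma(\nabla\ell-n),\qquad\E|\nabla W|^2=e^\sigma\big(|\nabla\ell|^2-2n\cdot\nabla\ell+|n|^2+q\big).
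\]
In the last expression, $q$ comes from the diagonal of the double sum and $|n|^2$ from the other terms. Finally, $\frac14|\nabla\sigma|^2\le\sigma q$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lm:lower}
$\E(f,u_\eps')\ge(f,\hat u)-C\beta_\eps\|f\|_2^2$.
\end{lemma}

\begin{proof}
For $\psi\in H$ write $F(t)=\int\psi(y',t)^2\,dy'$ and $A(t)=\int|\nabla\psi(y',t)|^2\,dy'$. If $\psi\in\mathcal D$, Lemma~\ref{lm:W} gives $\E[\psi(W-1)]=0$ and
\begin{equation}\label{eq:exact}
\E\|\psi(W-1)\|^2\le\int_{\R\setminus\{0\}}\Big((e^\sigma-1)A+\tfrac12(e^\sigma)'F'+e^\sigma(1+\sigma)qF\Big)\,dt.
\end{equation}
We have $\sup F\lesssim\|\psi\|^2$, $|F'|\le2(FA)^{1/2}$ and $(e^\sigma)'\in L^2(\R)$. The right-hand side of \eqref{eq:exact} is thus a bounded quadratic form on $H$. By density, for every $\psi\in H$ we have $\psi W\in H$ almost surely, and both assertions remain true.

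Now let $\psi$ be the element of $H$ of least norm with traces $\psi^\pm=\pm\frac12[\hat u]$. By \eqref{eq:E}, subtracting from $\hat u$ the average of its two extensions produces a function with these traces. Hence $\psi$ exists and $\|\psi\|\lesssim\|\hat u\|$.

Let $\vartheta$ be a smooth function on $\R$ with $\vartheta'\in C_c^\infty(0,\infty)$ and $\vartheta(0)=0$. Then $\vartheta(y_N)\psi$ has zero traces and is therefore orthogonal to $\psi$. This means that $\int_0^\infty(\vartheta A+\frac12\vartheta'F')\,dt=0$. Since $\vartheta'$ is arbitrary,
\[
\tfrac12F'(t)=-\int_t^\infty A\qquad\text{for a.e. }t>0.
\]
It follows that $F\le\frac14\int_\Sigma[\hat u]^2$ on $(0,\infty)$. By Fubini's theorem it also follows that
\[
\int_0^\infty\Big((e^\sigma-1)A+\tfrac12(e^\sigma)'F'\Big)\,dt=(e^{\sigma(0)}-1)\int_0^\infty A\,dt.
\]
The same argument applies for $t<0$. From \eqref{eq:sigma} and \eqref{eq:exact} we conclude that
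\[
\E\|\psi(W-1)\|^2\le\gamma_\eps\int_\Sigma[\hat u]^2+C\beta_\eps\|\hat u\|^2.
\]

The function $v=\hat u+\psi(W-1)$ has jump $W[\hat u]$, so it belongs to $V_\eps'$. Its expectation is $\hat u$. With $J(v)=\|v\|^2-2(f,v)$ we obtain
\[
-\E(f,u_\eps')=\E J(u_\eps')\le\E J(v)=J(\hat u)+\E\|\psi(W-1)\|^2\le-(f,\hat u)+C\beta_\eps\|f\|_2^2.\qedhere
\]
\end{proof}

Lemmas~\ref{lm:upper} and~\ref{lm:lower} prove \eqref{eq:form}, and hence Proposition~\ref{pr:mean}.

\begin{remark}
Since $J(v)-J(u_\eps')=\|v-u_\eps'\|^2$, the two lemmas also yield the corrector estimate $\E\|u_\eps-\hat u-\psi(W-1)\|^2\lesssim\beta_\eps\|f\|_2^2$ in the energy norm.
\end{remark}

\section{The variance of the solutions}\label{sec:variance}

Let $P$ be the orthogonal projection of $H$ onto $V_\eps$, and let $u_0=G^0f$. Then $u_\eps=Pu_0$. For $x\in U^0$ and a mark $K$, put
\[
V_{x,K}=\{v\in V_\eps:[v]=0\text{ on }x+K\}.
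\]
Let $\Pi=\Pi_{x,K}$ be the orthogonal projection onto the complement of $V_{x,K}$ in $V_\eps$. Adding the hole $x+K$ changes $u_\eps$ by $-\Pi u_0$, and
\begin{equation}\label{eq:dist}
\|\Pi v\|=\dist(Pv,V_{x,K})\le\|\zeta_{x,r}Pv\|\qquad\text{for all }v\in H.
\end{equation}

\subsection{The upper bound}

\begin{lemma}\label{lm:heat}
For every configuration of holes, all $x\in\Sigma$, $r\le1$ and $g\in L^2(U)$,
\[
\int_{B(x,2r)}|G_\eps g|^2\lesssim r^2\theta(r)\|g\|_2^2,\qquad\|\zeta_{x,r}G_\eps g\|^2\lesssim\theta(r)\|g\|_2^2.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:H}, the form $\|\cdot\|^2$ with domain $V_\eps$ is a Dirichlet form on $L^2(U)$. It satisfies the Sobolev inequality $\|v\|_{L^{2N/(N-2)}}\lesssim\|v\|$ and the Poincar\'e inequality, with constants independent of the holes. For a Dirichlet form, this Sobolev inequality implies that the associated semigroup $S_t$ obeys $\|S_t\|_{L^2\to L^\infty}\lesssim t^{-N/4}$ \cite[Theorem 2.4.2]{Dav}. Duality and the spectral gap then give $\|S_t\|_{L^1\to L^\infty}\lesssim t^{-N/2}e^{-ct}$.

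Let $B=B(x,2r)\cap U$. Since $G_\eps^2=\int_0^\infty tS_t\,dt$, the operator norms on $L^2(U)$ satisfy
\[
\|\mathbf 1_BG_\eps\|^2=\|\mathbf 1_BG_\eps^2\mathbf 1_B\|\lesssim\int_0^\infty t\min\{1,r^Nt^{-N/2}e^{-ct}\}\,dt\lesssim r^2\theta(r).
\]
This is the first estimate. Testing the equation for $v=G_\eps g$ with $\zeta_{x,r}^2v$ gives
\[
\|\zeta_{x,r}v\|^2=(g,\zeta_{x,r}^2v)+\int v^2|\nabla\zeta_{x,r}|^2.
\]
The second estimate follows from the first, because $r^2\le\theta(r)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Proposition~\ref{pr:variance}]
Let $r\le1$. For $g\in L^2(U)$, \eqref{eq:dist} and Lemma~\ref{lm:heat} give
\[
(g,\Pi u_0)=\langle\Pi G^0g,\Pi u_0\rangle\lesssim\theta(r)^{1/2}\|g\|_2\|\Pi u_0\|.
\]
Thus $\|\Pi u_0\|_2^2\lesssim\theta(r)\|\zeta_{x,r}u_\eps\|^2$. Integrating over the center, we find
\[
\int_\Sigma\|\zeta_{x,r}u_\eps\|^2\,dx\lesssim r^{N-1}\|u_\eps\|^2+r^{N-3}\int_{\{|y_N|<2r\}}u_\eps^2\lesssim r^{N-2}\|f\|_2^2.
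\]
For $r>1$ we simply use $\|\Pi u_0\|_2\lesssim\|f\|_2$. In both cases,
\[
\int_{U^0}\|\Pi_{x,K}u_0\|_2^2\,dx\lesssim\Phi(\min\{r,1\})\|f\|_2^2.
\]
Integrate with respect to $\nu$ and apply the second inequality in \eqref{eq:poincare}.
\end{proof}

\subsection{The lower bound}

Assume \eqref{eq:fat} and $[u]\not\equiv0$. Constants may now depend on $f$, but not on $\eps$, on $K$ or on the radius $R$ introduced below. Define
\[
w_{x,K}=\E\,\Pi_{x,K}u_0,\qquad b_{x,K}(v,v')=\E\langle\Pi_{x,K}v,v'\rangle.
\]
The form $b=b_{x,K}$ is symmetric and nonnegative. By the first inequality in \eqref{eq:poincare}, the following lemma completes the proof of Proposition~\ref{pr:variance}.

\begin{lemma}\label{lm:response}
For all small $\eps$ and every $K$ with $B(0,c_0r)^0\subset K$, where $r=\rho(K)$,
\[
\int_{U^0}\|w_{x,K}\|_2^2\,dx\gtrsim\Phi(\min\{r,1\}).
\]
\end{lemma}

The idea is that the response $w_{x,K}$ to a small hole carries a flux of order $r^{N-2}$ out to macroscopic distances. We first record two local estimates.

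\begin{lemma}\label{lm:local}
Let $K$ be as in Lemma~\ref{lm:response} and let $v\in H$. Then
\begin{align}
\|\Pi v\|^2&\gtrsim\frac1s\int_{B(x,c_0s)^0}[Pv]^2&&\text{if }0<s\le r,\label{eq:loc1}\\
\|\Pi v\|^2&\lesssim\int_{B(x,2r)}|\nabla Pv|^2+\frac1r\int_{B(x,r)^0}[Pv]^2&&\text{if }B(x,2r)\subset U.\label{eq:loc2}
\end{align}
Moreover, if $x_0\in\Sigma$, $R\le1$, $B(x_0,2R)\subset U$ and $\chi=\sgn(y_N)\zeta_{x_0,R}$, then
\begin{equation}\label{eq:loc3}
\E\|\chi-P\chi\|^2\lesssim R^{N-2}(R+\beta_\eps).
\end{equation}
\end{lemma}

\begin{proof}
Since $[\Pi v]=[Pv]$ on $x+K$, estimate \eqref{eq:loc1} follows from \eqref{eq:trace}.

For \eqref{eq:loc2}, let $c$ be the mean of the upper trace of $Pv$ over $B(x,r)^0$. The function $Pv-\zeta_{x,r}(Pv-c)$ lies in $V_{x,K}$. Now apply the Poincar\'e inequality in each half of $B(x,2r)$, noting that the means of the two traces differ by $\fint_{B(x,r)^0}[Pv]$.

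For \eqref{eq:loc3}, consider the event that some hole of radius greater than $R$ meets $B(x_0,2R)$. Its probability is at most $C\int\min\{r,1\}^{N-1}\,d\nu\lesssim\beta_\eps$, and on it we use $\|\chi-P\chi\|^2\le\|\chi\|^2\lesssim R^{N-2}$. Outside this event, let $w$ be the maximum of $\zeta_{x_i,r_i}$ over all holes with radius $r_i\le R$ and center $x_i\in B(x_0,3R)$. Then $\chi(1-w)\in V_\eps$ and $\|\chi w\|^2\lesssim\sum_ir_i^{N-2}$. The expectation of this sum is at most $CR^{N-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:response}]
By Theorem~\ref{thm:main}, the compactness of the trace and dominated convergence,
\[
\omega_\eps:=\E\int_\Sigma|[u_\eps]-[u]|^2\longrightarrow0.
\]
Choose a compact set $S_0\subset U^0$ with $\int_{S_0}[u]^2>0$. For small $\eps$ we then have $\E\int_{S_0}[u_\eps]^2\gtrsim1$. Choose $d\in(0,1)$ with $4d<\dist(S_0,\partial U)$, and let $S$ be the $d$-neighborhood of $S_0$ in $\Sigma$.

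\emph{Step 1: the flux at one scale.} Let $4r\le R\le d$. For a function $X$ of two variables write
\[
\mathcal A(X)=\int_S\fint_{B(x_0,R/2)^0}X(x_0,x)\,dx\,dx_0.
\]
From \eqref{eq:loc1} with $s=r$ and Fubini's theorem,
\begin{equation}\label{eq:step1}
\mathcal A\big(b(u_0,u_0)\big)\gtrsim r^{N-2}\,\E\int_{S_0}[u_\eps]^2\gtrsim r^{N-2}.
\end{equation}
For $x_0\in S$ put $\alpha=\frac12[u](x_0)$, $\chi=\sgn(y_N)\zeta_{x_0,R}$ and $v=u_0-\alpha\chi$. In $B(x_0,R)$ we have
\[
\nabla Pv=\nabla u_\eps+\alpha\nabla(\chi-P\chi),\qquad[Pv]=[u_\eps]-[u](x_0)+\alpha[\chi-P\chi].
\]
Average \eqref{eq:loc2} over $x\in B(x_0,R/2)^0$, and apply \eqref{eq:trace} to $\chi-P\chi$. This gives
\begin{multline*}
\fint_{B(x_0,R/2)^0}b(v,v)\,dx\lesssim r^{N-2}R^{1-N}\,\E\bigg(r\int_{B(x_0,R)}|\nabla u_\eps|^2\\
+\int_{B(x_0,R)^0}|[u_\eps]-[u](x_0)|^2+\alpha^2R\,\|\chi-P\chi\|^2\bigg).
\end{multline*}
Integrating over $x_0\in S$ and using \eqref{eq:shift} and \eqref{eq:loc3}, we arrive at
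\begin{equation}\label{eq:step2}
\mathcal A\big(b(v,v)\big)\lesssim r^{N-2}(R+\omega_\eps+\beta_\eps).
\end{equation}
Since $b(\chi,\chi)\ge0$, we have $2\alpha\,b(u_0,\chi)\ge b(u_0,u_0)-b(v,v)$. By \eqref{eq:step1} and \eqref{eq:step2} there are $R_0\in(0,d]$ and $\eps_0>0$ such that $\mathcal A(\alpha\,b(u_0,\chi))\gtrsim r^{N-2}$ whenever $4r\le R\le R_0$ and $\eps\le\eps_0$. As $\mathcal A(\alpha^2)\lesssim1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:flux}
\mathcal A\big(b(u_0,\chi)^2\big)\gtrsim r^{2N-4}.
\end{equation}

\emph{Step 2: summation over scales.} Because $\zeta$ is radial, the normal derivative of $\chi$ vanishes on both sides of $\Sigma$. Hence
\[
b(u_0,\chi)=\langle w_{x,K},\chi\rangle=-\int_{\R^N\setminus\Sigma}w_{x,K}\,\Delta\chi.
\]
Here $\|\Delta\chi\|_2^2\lesssim R^{N-4}$. If $|x-x_0|<R/2$, then $\Delta\chi$ is supported in $\{R/2\le|y-x|\le3R\}$. Thus \eqref{eq:flux} implies
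\[
\int_{U^0}\int_{\{R/2\le|y-x|\le3R\}}w_{x,K}(y)^2\,dy\,dx\gtrsim r^{2N-4}R^{4-N}.
\]
Suppose that $r\le R_0/4$, and sum over the radii $R=2^{-j}R_0\ge4r$, $j\ge0$. The annuli have bounded overlap. The sum of $R^{4-N}$ is of order $1$ if $N=3$, of order $\log(e/r)$ if $N=4$, and of order $r^{4-N}$ if $N\ge5$. In each case we obtain $\int_{U^0}\|w_{x,K}\|_2^2\,dx\gtrsim\Phi(r)$.

\emph{Step 3: large holes.} Let $r>R_0/4$. We have $(f,w_{x,K})=\langle u_0,w_{x,K}\rangle=b(u_0,u_0)$. By \eqref{eq:loc1} with $s=R_0/4$,
\[
\int_{U^0}(f,w_{x,K})\,dx\gtrsim\E\int_{S_0}[u_\eps]^2\gtrsim1.
\]
The Cauchy--Schwarz inequality gives $\int_{U^0}\|w_{x,K}\|_2^2\,dx\gtrsim1$, which finishes the proof.
\end{proof}

\section{Appendix}

The following facts about $H$ require no regularity of $\partial U$.

\begin{lemma}\label{lm:H}
Let $U\subset\R^N$ be bounded and open, and let $v,w\in H$.
\begin{enumerate}[label=(\roman*)]
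\item The embedding $H\to L^2(U)$ and the two trace maps $H\to L^2(\Sigma)$ are compact. We have $\|v\|_2\lesssim\|v\|$ and $\sup_t\int v(y',t)^2\,dy'\lesssim\|v\|^2$. For $z\in\Sigma$,
\begin{equation}\label{eq:shift}
\int_\Sigma|[v](\cdot+z)-[v]|^2\lesssim|z|\|v\|^2,\qquad\Big|\int_\Sigma[w]\big([v](\cdot+z)-[v]\big)\Big|\lesssim|z|\|v\|\|w\|.
\end{equation}
If $N\ge3$, then $\|v\|_{L^{2N/(N-2)}}\lesssim\|v\|$, and for $x\in\Sigma$ and $s>0$,
\begin{equation}\label{eq:trace}
\int_{B(x,s)^0}[v]^2\lesssim s\|v\|^2.
\end{equation}
\item $H$ contains every function in $H^1(\R^N\setminus\Sigma)$ with compact support in $U$. The spaces $H$ and $V_\eps$ are stable under multiplication by Lipschitz functions and under composition with Lipschitz maps that fix $0$.
\item $\{v\in H:[v]=0\}=H_0^1(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The even reflections of the two halves of $v$ belong to $H^1(\R^N)$ and are supported in a fixed ball. The usual embedding and trace theorems therefore apply. In particular $\int|\xi|\,|\widehat{[v]}(\xi)|^2\,d\xi\lesssim\|v\|^2$, and \eqref{eq:shift} follows from Plancherel's theorem. The trace embedding into $L^{2(N-1)/(N-2)}(\Sigma)$ and H\"older's inequality give \eqref{eq:trace}.

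(ii) For the first claim, mollify the two reflections and multiply by a cutoff function in $C_c^\infty(U)$. The other claims follow by approximation from $\mathcal D$ and weak compactness, since both operations commute with taking traces.

(iii) One inclusion is clear. For the other, let $[v]=0$, so that $v\in H^1(\R^N)$. By (ii) we may assume that $v\ge0$. Choose $v_n\in\mathcal D$ converging to $v$, and put
\[
e_n(x)=|v-v_n|(x',x_N)+|v-v_n|(x',-x_N).
\]
This function is even in $x_N$, and $e_n\to0$ in $H^1(\R^N)$. Hence $(v-e_n)_+\to v$ in $H^1(\R^N)$. Since $(v-e_n)_+\le|v_n|$, these functions have compact support in $U$, and so $v\in H_0^1(U)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B1} M. Ba\c{s}tu\u{g}, \emph{Homogenization of the random Neumann sieve problem under minimal assumptions on the size of the perforations}, arXiv:2512.14384.

\bibitem{B2} M. Ba\c{s}tu\u{g}, \emph{Combined effect of homogenization and dimension-reduction in the random Neumann sieve problem}, arXiv:2604.15183.

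\bibitem{CM} D. Cioranescu and F. Murat, \emph{Un terme \'etrange venu d'ailleurs}, Coll\`ege de France Seminar, Vol. II, Res. Notes in Math. 60, Pitman, 1982, 98--138.

\bibitem{DVJ} D. J. Daley and D. Vere-Jones, \emph{An Introduction to the Theory of Point Processes}, Vol. II, 2nd ed., Springer, 2008.

\bibitem{D} A. Damlamian, \emph{Le probl\`eme de la passoire de Neumann}, Rend. Sem. Mat. Univ. Politec. Torino 43 (1985), 427--450.

\bibitem{Dav} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{DFZ} F. Deangelis, M. Focardi and C. I. Zeppieri, \emph{Stochastic homogenization of fractional obstacle problems}, arXiv:2604.09896.

\bibitem{FOT} R. Figari, E. Orlandi and S. Teta, \emph{The Laplacian in regions with many small obstacles: fluctuations around the limit operator}, J. Stat. Phys. 41 (1985), 465--487.

\bibitem{G} A. Giunti, \emph{Convergence rates for the homogenization of the Poisson problem in randomly perforated domains}, arXiv:2007.13386.

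\bibitem{GHV} A. Giunti, R. H\"ofer and J. J. L. Vel\'azquez, \emph{Homogenization for the Poisson equation in randomly perforated domains under minimal assumptions on the size of the holes}, Comm. Partial Differential Equations 43 (2018), 1377--1412.

\bibitem{GO} A. Gloria and F. Otto, \emph{An optimal variance estimate in stochastic homogenization of discrete elliptic equations}, Ann. Probab. 39 (2011), 779--856.

\bibitem{HJ} R. M. H\"ofer and J. Jansen, \emph{Convergence rates and fluctuations for the Stokes--Brinkman equations as homogenization limit in perforated domains}, arXiv:2004.04111.

\bibitem{K} A. Khrabustovskyi, \emph{Operator estimates for the Neumann sieve problem}, Ann. Mat. Pura Appl. (4) 202 (2023), 1955--1990.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem{M} F. Murat, \emph{The Neumann sieve}, Nonlinear Variational Problems, Res. Notes in Math. 127, Pitman, 1985, 24--32.

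\bibitem{NZ} X. X. Nguyen and H. Zessin, \emph{Ergodic theorems for spatial processes}, Z. Wahrsch. Verw. Gebiete 48 (1979), 133--158.

\bibitem{P} C. Picard, \emph{Analyse limite d'\'equations variationnelles dans un domaine contenant une grille}, RAIRO Mod\'el. Math. Anal. Num\'er. 21 (1987), 293--326.

\bibitem{RT} J. Rubinstein and S. Torquato, \emph{Diffusion-controlled reactions: mathematical formulation, variational principles, and rigorous bounds}, J. Chem. Phys. 88 (1988), 6372--6380.

\bibitem{SP} E. S\'anchez-Palencia, \emph{Boundary value problems in domains containing perforated walls}, Coll\`ege de France Seminar, Vol. III, Res. Notes in Math. 70, Pitman, 1982, 309--325.

\bibitem{S} N. Sato, \emph{Homogenization for the Poisson equation in domains perforated by random closed sets}, arXiv:2602.19579.

\end{thebibliography}

\end{document}
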